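\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[A dimensional Ehrhard inequality]{From Half-Spaces to Balls: A Dimensional Ehrhard Inequality and Chi-Square Lower Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

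\begin{abstract}
Let $R(K)$ be the radius of the centered ball having the same standard Gaussian measure as a convex set $K\subset\R^n$. We determine exactly the coefficients and radii for which $R(t_0K_0+t_1K_1)\ge t_0R(K_0)+t_1R(K_1)$ always holds, and we find all equality cases. No symmetry is assumed and the measures are arbitrary. The inequality is attained by centered balls, and it has both Ehrhard's inequality and the classical Brunn--Minkowski inequality for convex bodies as limits.

It follows that $R^p$ is concave under Firey's $L_p$ addition if and only if $p\ge2$. In probabilistic terms, the square of every norm of a Gaussian vector in $\R^n$ is distributed as a convex function of a $\chi_n^2$ variable. For these observables we obtain a lower-deviation bound that is strictly better than the optimal dimension-free one. The proof studies the second variation of an extremal pair of sets under parallel displacement followed by mean curvature flow.
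\end{abstract}
\maketitle

\section{Introduction}

The standard Gaussian measure $\gamma$ on $\R^n$ has two families of model sets. Half-spaces correspond to the normal distribution function $\Phi$, which does not depend on $n$. Centered balls correspond to the chi distribution, which does. The sharp concavity property of $\gamma$, Ehrhard's inequality, is modeled on half-spaces. The main result of this paper, Theorem~\ref{main}, is a counterpart modeled on balls. Throughout, $n\ge2$, $G\sim N(0,I_n)$ and $Z\sim\chi_n^2$.

One motivation comes from lower deviations. Paouris and Valettas \cite{PV} used Ehrhard's inequality to show that a convex function of $G$ has a subgaussian lower tail on the scale of its standard deviation. Valettas \cite{Val} improved their estimate. Huang, Tang and Wang \cite{HTW} recently found the optimal bound, for Gaussian and for Cauchy-type measures. In the Gaussian case it reads as follows. If $Y$ is a convex function of $G$ with $0<\Var Y<\infty$, then for $t>0$
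\begin{equation}\label{htw}
\PP\bigl(Y\le\E Y-t\sqrt{\Var Y}\bigr)\le\Phi(a_t),
\qquad\text{where}\quad
\frac{\E(G_1-a_t)_+}{\sqrt{\Var (G_1-a_t)_+}}=t.
\end{equation}
Equality holds only if $Y$ is distributed as an affine function of $(G_1-a_t)_+$. The proof represents the law of $Y$ as a convex transform of a normal law. For a class of observables that includes all squared norms, we show that the normal law can be replaced by $\chi^2_n$.

\begin{theorem}[Chi-square representation and lower deviations]\label{prob}
Let $f:\R^n\to\R$ be convex with $f(0)\le0$, and let $Y=(f(G)_+)^2$. There is a non-decreasing convex function $g$ on $[0,\infty)$ with $g(0)=0$ such that
\begin{equation}\label{repr}
Y\stackrel{\mathrm d}{=}g(Z).
\end{equation}
If $0<\Var Y<\infty$, then for every $z>0$,
\begin{equation}\label{lowerdev}
\PP\bigl(Y\le\E Y-\tau_n(z)\sqrt{\Var Y}\bigr)\le\PP(Z\le z),
\qquad
\tau_n(z)=\frac{\E(Z-z)_+}{\sqrt{\Var(Z-z)_+}}.
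\end{equation}
\end{theorem}

The reference law in \eqref{repr} is optimal, since the Euclidean norm realizes it. The bound \eqref{lowerdev} is strictly smaller than the bound \eqref{htw} at the same threshold, for every $n$ and $z$; see Section~\ref{sec:comparison}.

We turn to the geometry. Ehrhard's inequality states that
\begin{equation}\label{ehrhard}
\Phi^{-1}\bigl(\gamma((1-\lambda)K_0+\lambda K_1)\bigr)
\ge(1-\lambda)\Phi^{-1}(\gamma(K_0))+\lambda\Phi^{-1}(\gamma(K_1)),
\qquad 0<\lambda<1.
\end{equation}
It is due to Ehrhard \cite{Ehr83} for convex sets and to Borell \cite{Bor03} for Borel sets. For closed convex sets with measures in $(0,1)$, equality holds only when the sets coincide or are parallel half-spaces with the same outer normal \cite{Ehr86,SvH}. Borell \cite{Bor08} also treated pairs of coefficients whose sum exceeds one.

Gardner and Zvavitch \cite{GZ} asked for Gaussian inequalities that involve the dimension. Concavity of $\gamma^{1/n}$ fails for convex sets containing the origin \cite{NT}, but Eskenazis and Moschidis \cite{EM} proved it for origin-symmetric convex sets. They asked for a common refinement of this result and of \eqref{ehrhard} with non-trivial symmetric equality cases. The first candidate is the \emph{Gaussian radius}
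\[
R(K)=\Psi^{-1}(\gamma(K)),\qquad \Psi(\rho)=\gamma(\rho B),
\]
where $B$ is the closed unit ball. However, an argument of Barthe, recorded in \cite[p.~5350]{GZ}, shows that $R$ is not concave under Minkowski averages, even for symmetric sets. Livshyts \cite{Liv} then conjectured that the optimal symmetric profile is pieced together from round cylinders.

We determine exactly when centered balls are extremal among all convex sets. Let $\CC$ be the class of closed convex sets $K\subset\R^n$ with $0<\gamma(K)<1$.

\begin{theorem}[Dimensional Ehrhard inequality and equality cases]\label{main}
Let $K_0,K_1\in\CC$, $\rho_i=R(K_i)$ and $t_0,t_1>0$. If
\begin{equation}\label{cond}
(t_0\rho_0+t_1\rho_1)\Bigl(\frac{t_0}{\rho_0}+\frac{t_1}{\rho_1}\Bigr)\le1,
\end{equation}
then
\begin{equation}\label{mainineq}
R(t_0K_0+t_1K_1)\ge t_0R(K_0)+t_1R(K_1).
\end{equation}
Under \eqref{cond}, equality holds in \eqref{mainineq} exactly in the following cases:
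\begin{enumerate}
\item $K_0$ and $K_1$ are centered balls;
\item $K_0=K_1$ and $t_0+t_1=1$.
\end{enumerate}
If positive numbers $t_i,\rho_i$ violate \eqref{cond}, then \eqref{mainineq} fails for some $K_i\in\CC$ with $R(K_i)=\rho_i$.
\end{theorem}

Letting $n\to\infty$ in Theorem~\ref{main} gives \eqref{ehrhard} for convex bodies, and shrinking the bodies to the origin gives the Brunn--Minkowski inequality with exponent $1/n$; see Section~\ref{sec:comparison}.

The side condition disappears in Firey's setting \cite{Fir}. Let $h_K$ denote the support function of $K$. For $K_0,K_1\in\CC$ containing the origin, $p>0$ and $0<\lambda<1$, put
\[
M_{p,\lambda}(K_0,K_1)=\Bigl\{x:\ \ip{x}{\theta}\le
\bigl((1-\lambda)h_{K_0}(\theta)^p+\lambda h_{K_1}(\theta)^p\bigr)^{1/p}
\text{ for all }\theta\in\mathbb S^{n-1}\Bigr\}.
\]

\begin{theorem}[Ehrhard--Firey inequality with the optimal exponent]\label{firey}
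Let $p\ge2$ and $0<\lambda<1$. If $K_0,K_1\in\CC$ contain the origin, then
\begin{equation}\label{fireyineq}
R\bigl(M_{p,\lambda}(K_0,K_1)\bigr)^p\ge(1-\lambda)R(K_0)^p+\lambda R(K_1)^p,
\end{equation}
with equality if and only if $K_0=K_1$ or both sets are centered balls. For every $0<p<2$, the inequality fails for some $\lambda$ and some origin-symmetric $K_0,K_1\in\CC$.
\end{theorem}

This has a consequence for the Gaussian Minkowski problem of Huang, Xi and Zhao \cite{HXZ}. Let $\varphi$ be the density of $\gamma$. For a convex body $K$ with the origin in its interior, let $S_K$ be the image of $\varphi\,\mathcal H^{n-1}|_{\partial K}$ under the Gauss map, and let $S_{p,K}=h_K^{1-p}S_K$. For $p\ge1$, this measure is known to determine $K$ among bodies with $\gamma(K)\ge1/2$ \cite{HXZ,Liu}. In the smooth case with $p>n$, no restriction on the measure is needed \cite{FHX}.

\begin{corollary}[Sharp uniqueness threshold]\label{unique}
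Let $p\ge2$, and let $K,L$ be convex bodies with the origin in their interiors. If $S_{p,K}=S_{p,L}$ and $R(K)^2,R(L)^2\ge n-p$, then $K=L$. For $p<n$, the number $n-p$ cannot be lowered.
\end{corollary}

Two limitations should be stated. Condition \eqref{cond} forces $t_0+t_1<1$ when $\rho_0\ne\rho_1$, so our results do not settle Livshyts' conjecture. Also, the proof uses the Gaussian density in an essential way and does not cover the Cauchy-type measures of \cite{HTW}.

As in \cite{HTW}, we argue by means of an extremal configuration of convex sets, but we study it through its second variation instead of a rearrangement. Second variations were used for Gaussian isoperimetry in \cite{MR,BBJ}. Here the extremal sets may be unbounded and need not be smooth, and the second variation under parallel displacement contains their total mean curvatures, over which we have no control. We remove these terms by following a displacement of size $\eta$ with mean curvature flow for time $\eta^2/2$. Both operations respect inclusions of Minkowski sums. The first-order conditions then reduce the problem to the concavity of one explicit rational function. Inequality \eqref{ehrhard} is used to exclude one case.

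Section~\ref{sec:flow} constructs the deformation, and Section~\ref{sec:var} proves \eqref{mainineq}. Section~\ref{sec:eq} treats equality and sharpness, and deduces Theorem~\ref{firey} and Corollary~\ref{unique}. Section~\ref{sec:prob} proves Theorem~\ref{prob}. Section~\ref{sec:comparison} contains the limiting cases and the comparison with \eqref{htw}.

\section{Parallel sets and mean curvature flow}\label{sec:flow}

Constants $c,C>0$ depend only on $n$. A convex set and its closure have the same measure, and $\gamma$ is log-concave; we use both facts freely. A \emph{smooth body} is a convex body with $C^\infty$ boundary and positive principal curvatures. Smooth bodies are closed under Minkowski combinations and dense among convex bodies \cite[Sections 2.5 and 3.4]{Sch}. Hence the interior of any $K\in\CC$ is exhausted by an increasing sequence of smooth bodies.

For non-empty closed convex sets, $K_j\to K$ means that $\dist(\cdot,K_j)\to\dist(\cdot,K)$ locally uniformly. We recall some standard facts, for which see the proof of \cite[Lemma 3.1]{HTW}. A sequence of sets meeting a fixed ball has a convergent subsequence. If $K_j\to K$, then every point of $K$ is a limit of points of $K_j$, and $\mathbf 1_{K_j}\to\mathbf 1_K$ off $\partial K$. Consequently, for $K\in\CC$, convergence to $K$ is equivalent to $\gamma(K_j\triangle K)\to0$.

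For $K\in\CC$ and $\eta\in\R$, define the signed parallel set
\[
K^\eta=\{x:\ \ip{x}{\theta}\le h_K(\theta)+\eta\ \text{ for all }\theta\in\mathbb S^{n-1}\}.
\]
It is a sublevel set of the signed distance to $\partial K$, and it equals $K+\eta B$ for $\eta\ge0$. Directly from the definition,
\begin{equation}\label{parallelsum}
t_0K_0^{\eta_0}+t_1K_1^{\eta_1}\subset K_2^{\,t_0\eta_0+t_1\eta_1}
\qquad\text{if}\quad K_2=\overline{t_0K_0+t_1K_1}.
\end{equation}
Set
\[
P(K)=\int_{\partial K}\varphi\dd\mathcal H^{n-1},\qquad
D(K)=\int_K(n-|x|^2)\dd\gamma,
\]
and
\[
\alpha(K)=\frac{P(K)}{\Psi'(R(K))}>0,\qquad
W(K)=\frac{D(K)}{P(K)},\qquad
\psi(\rho)=-\frac{\Psi''(\rho)}{\Psi'(\rho)}=\rho-\frac{n-1}{\rho}.
\]
The function $\psi$ is strictly increasing. For $K=\rho B$ we have $\alpha=1$ and $W=\rho$. For indexed sets we write $\alpha_i=\alpha(K_i)$ and $W_i=W(K_i)$.

\begin{lemma}[Parallel sets]\label{steiner}
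Let $K\in\CC$. The function $g_K(\eta)=\gamma(K^\eta)$ is $C^2$ on $[0,1]$, and $g_K'(0)=P(K)$. The functionals $P$ and
\[
H(K):=g_K''(0)+D(K)
\]
are continuous on $\CC$. For a smooth body $N$ with principal curvatures $\kappa_j$,
\begin{equation}\label{Hsmooth}
H(N)=\int_{\partial N}(\kappa_1+\dots+\kappa_{n-1})\,\varphi\dd\mathcal H^{n-1}.
\end{equation}
Moreover, $(\sigma,\eta)\mapsto R(\sigma K^\eta)$ is $C^1$ near $(1,0)$, and at this point
\begin{equation}\label{gradient}
\partial_\sigma R(\sigma K^\eta)=\alpha(K)W(K),\qquad
\partial_\eta R(\sigma K^\eta)=\alpha(K).
\end{equation}
\end{lemma}

\begin{proof}
For a smooth body $N$ with outer unit normal $u$,
\[
g_N'(\eta)=\int_{\partial N}\varphi(x+\eta u)\prod_j(1+\eta\kappa_j)\dd\mathcal H^{n-1}(x),
\qquad \eta\ge0.
\]
Differentiating at $0$ gives \eqref{Hsmooth}, because $D(N)=\int_{\partial N}\ip xu\varphi$ by the divergence theorem. The same formula shows that $g_N',g_N'',g_N'''$ are bounded in absolute value on $[0,1]$ by
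\[
C\int_{\partial N}e^{-|x+u|^2/4}\prod_j(1+\kappa_j)\dd\mathcal H^{n-1}(x)
=C\int_{\partial(N+B)}e^{-|y|^2/4}\dd\mathcal H^{n-1}(y).
\]
The part of a convex surface inside $\rho B$ has area at most $C\rho^{n-1}$, so this integral is bounded independently of $N$.

If $K_j\to K$, then $K_j+\eta B\to K+\eta B$, and so $g_{K_j}\to g_K$ pointwise on $[0,1]$. By approximation with smooth bodies and the Arzel\`a--Ascoli theorem, the functions $g_K$, $K\in\CC$, form a relatively compact subset of $C^2[0,1]$. Hence $K\mapsto g_K$ is continuous into $C^2[0,1]$. The identity $g_K'(0)=P(K)$ is the standard equality of Minkowski content and surface area for convex sets, which follows from the local Steiner formula \cite[Section 4.2]{Sch}. Since $D$ is continuous, so are $P$ and $H$.

Finally, a change of variables gives $\partial_\sigma\gamma(\sigma K^\eta)=D(\sigma K^\eta)/\sigma$. The coarea formula for the signed distance, together with the continuity of $P$, gives $\partial_\eta\gamma(\sigma K^\eta)=\sigma P(\sigma K^\eta)$ for small $\eta$ of either sign. Both derivatives are continuous near $(1,0)$, and \eqref{gradient} follows.
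\end{proof}

The next lemma is of the same type as Borell's heat-flow comparison \cite{Bor03}; see \cite{ILS} for general results on Minkowski combinations of solutions of parabolic equations. We need a version in which the three flows run for different times.

Let $N(\tau)$ denote the evolution of a smooth body $N$ by mean curvature flow. By the theorems of Gage--Hamilton \cite{GH} for $n=2$ and Huisken \cite{Hui} for $n\ge3$, the flow exists and consists of smooth bodies until it shrinks to a point. The bodies $N(\tau)$ decrease. If $N$ contains a ball of radius $\rho$, then by the avoidance principle $N(\tau)$ exists for $2(n-1)\tau<\rho^2$ and contains the concentric ball of radius $\sqrt{\rho^2-2(n-1)\tau}$.

\begin{lemma}[Minkowski sums along the flow]\label{mcf}
Let $N_0,N_1$ be smooth bodies and let $t_0,t_1,\eta_0,\eta_1>0$. Put $N_2=t_0N_0+t_1N_1$ and $\eta_2=t_0\eta_0+t_1\eta_1$. As long as the three flows exist,
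\[
t_0N_0(\eta_0^2\tau)+t_1N_1(\eta_1^2\tau)\subset N_2(\eta_2^2\tau).
\]
\end{lemma}

\begin{proof}
Let $h_i(\cdot,\tau)$ be the support function of $N_i(\eta_i^2\tau)$ on the sphere, and let $A_i=\nabla^2h_i+h_iI>0$. The eigenvalues of $A_i$ are the radii of curvature, so $\partial_\tau h_i=-\eta_i^2\tr A_i^{-1}$. The formula
\[
\eta^2\ip{A^{-1}e}{e}=\sup_y\bigl(2\eta\ip ey-\ip{Ay}{y}\bigr)
\]
shows that $(\eta,A)\mapsto\eta^2\tr A^{-1}$ is sublinear. Put $\bar A=t_0A_0+t_1A_1$ and $w=h_2-t_0h_0-t_1h_1$. Then
\[
\partial_\tau w\ge\eta_2^2\bigl(\tr\bar A^{-1}-\tr A_2^{-1}\bigr)
=\tr\bigl(T(\nabla^2w+wI)\bigr),
\qquad
T=\eta_2^2\int_0^1\bigl((1-\xi)\bar A+\xi A_2\bigr)^{-2}\dd\xi.
\]
The tensor $T$ is smooth and positive definite, and $w(\cdot,0)=0$. The maximum principle gives $w\ge0$.
\end{proof}

We can now construct the deformation. No curvature appears in its expansion.

\begin{proposition}[Second-order deformation]\label{deform}
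Let $t_0,t_1>0$, and suppose that $K_0$, $K_1$ and $K_2=\overline{t_0K_0+t_1K_1}$ belong to $\CC$. Let $c_0,c_1>0$ and $d_0,d_1\in\R$, and put $c_2=t_0c_0+t_1c_1$ and $d_2=t_0d_0+t_1d_1$. For all small $\eps>0$ there are convex bodies $L_i=L_i(\eps)$ such that $t_0L_0+t_1L_1\subset L_2$ and, for $i=0,1,2$,
\begin{equation}\label{expansion}
R(L_i)=R(K_i)+\alpha_ic_i\eps
+\alpha_i\Bigl[d_i-\frac{c_i^2}{2}\bigl(W_i-\alpha_i\psi(R(K_i))\bigr)\Bigr]\eps^2+o(\eps^2).
\end{equation}
If $K_1$ is a centered ball, then $L_1$ can be chosen to be a centered ball.
\end{proposition}

\begin{proof}
Put $\eta_i=c_i\eps+d_i\eps^2>0$. Choose smooth bodies $N_i\subset K_i^{\eta_i}$, $i=0,1$, so large that, with $N_2=t_0N_0+t_1N_1\subset K_2^{\eta_2}$,
\[
\gamma(K_i^{\eta_i}\setminus N_i)\le\eps^3,\qquad i=0,1,2.
\]
This is possible because the interior of $K_2^{\eta_2}$ is the corresponding Minkowski combination of the interiors of $K_0^{\eta_0}$ and $K_1^{\eta_1}$. If $K_1$ is a centered ball, take $N_1=K_1^{\eta_1}$.

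As $\eps\to0$ we have $N_i\to K_i$, so each closed ball in the interior of $K_i$ is eventually contained in $N_i$. Thus $L_i=N_i(\eta_i^2/2)$ exists for small $\eps$. Moreover, comparison with these balls and the inclusion $N_i(\tau)\subset K_i^{\eta_i}$ show that $\gamma(N_i(\tau)\triangle K_i)\to0$ uniformly in $0\le\tau\le\eta_i^2/2$. Lemma~\ref{mcf} gives $t_0L_0+t_1L_1\subset L_2$.

By \eqref{Hsmooth}, $\frac{\mathrm d}{\mathrm d\tau}\gamma(N_i(\tau))=-H(N_i(\tau))$. Using Lemma~\ref{steiner}, and in particular the continuity of $H$, we obtain
\begin{align*}
\gamma(L_i)
&=\gamma(K_i^{\eta_i})-\tfrac12\eta_i^2H(K_i)+o(\eps^2)\\
&=\gamma(K_i)+\eta_iP(K_i)-\tfrac12\eta_i^2D(K_i)+o(\eps^2).
\end{align*}
At the point $\Psi(\rho)$, the first two derivatives of $\Psi^{-1}$ are $1/\Psi'(\rho)$ and $\psi(\rho)/\Psi'(\rho)^2$. This gives \eqref{expansion}.
\end{proof}

\section{A variational proof of Theorem \ref{main}}\label{sec:var}

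\subsection{Comparison with balls and half-spaces}

\begin{lemma}[Dilations]\label{dilation}
For $K\in\CC$ and $0<\sigma<1$,
\[
R(\sigma K)\ge\sigma R(K)\qquad\text{and}\qquad\alpha(K)W(K)\le R(K).
\]
Equality in either inequality forces $K$ to be a centered ball.
\end{lemma}

\begin{proof}
Among sets of given Gaussian measure, the integral of a strictly increasing function of $|x|$ is minimized exactly by the centered ball, up to null sets. Apply this to $\gamma(\sigma K)=\int_K\sigma^ne^{(1-\sigma^2)|x|^2/2}\dd\gamma$ and to $-D(K)$, and note that $D(\rho B)=\rho\Psi'(\rho)$.
\end{proof}

Put $v(\rho)=\Phi^{-1}(\Psi(\rho))$, so that $v(\rho)<\rho$. A half-space containing $K$ has measure at least $\gamma(K)$. Therefore
\begin{equation}\label{support}
h_K\ge v(R(K))\qquad\text{on }\mathbb S^{n-1}.
\end{equation}
In particular, $K\supset v(R(K))B$ if $v(R(K))\ge0$, and in all cases $\dist(0,K)\le|v(R(K))|$.

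\begin{lemma}\label{vlemma}
We have $\rho v(\rho)\to0$ as $\rho\to0$, and
\begin{equation}\label{vbound}
\rho\,(\rho-v(\rho))\le C\log(2+\rho^2),\qquad\rho>0.
\end{equation}
The function $s\mapsto v(e^s)$ is strictly convex on $\R$.
\end{lemma}

\begin{proof}
For small $\rho$, $c\rho^n\le\Phi(v)\le e^{-v^2/2}$, so $v^2\le C\log(1/\rho)$. For large $\rho$, we have $0<v<\rho$ and
\[
c\rho^{-1}e^{-v^2/2}\le1-\Phi(v)=1-\Psi(\rho)\le C\rho^ne^{-\rho^2/2},
\]
so $\rho(\rho-v)\le\rho^2-v^2\le C\log\rho$. This proves the first two assertions.

Suppose that $v(e^s)$ is not convex. Then there is an increasing affine function $\ell$ such that $F(s)=\Psi(e^s)-\Phi(\ell(s))$ takes the signs $-,+,-$ in this order. Also, $F>0$ near $-\infty$ and $F\to0$ at $\pm\infty$. Hence $F$ has at least four critical points. These are zeros of $ns-e^{2s}/2+\ell(s)^2/2+\mathrm{const}$, a function with negative third derivative, which contradicts Rolle's theorem. So $v(e^s)$ is convex. It is real analytic and not affine, hence strictly convex.
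\end{proof}

\subsection{First and second variations}

In this subsection $t_0,t_1>0$, the sets $K_0$, $K_1$ and $K_2=\overline{t_0K_0+t_1K_1}$ belong to $\CC$, and $\rho_i=R(K_i)$ for $i=0,1$. From now on, sums over $i$ run over $i=0,1$.

\begin{lemma}[First variation]\label{first}
Let $t_i(\eps)$ and $\rho_i(\eps)$ be $C^1$ functions with values $t_i,\rho_i$ and derivatives $\dot t_i,\dot\rho_i$ at $0$, and let $\beta\in\R$. For small $\eps$ of either sign there are $K_i(\eps)\in\CC$ such that $R(K_i(\eps))=\rho_i(\eps)$ and
\[
R\Bigl(\sum_it_i(\eps)K_i(\eps)\Bigr)\le R(K_2)+\alpha_2\Lambda\eps+o(\eps),
\qquad
\Lambda=\sum_i\Bigl(\frac{t_i\dot\rho_i}{\alpha_i}+\dot t_iW_i\Bigr)
+\beta\Bigl(W_2-\sum_it_iW_i\Bigr).
\]
If $K_1$ is a centered ball, then so is $K_1(\eps)$.
\end{lemma}

\begin{proof}
Put $\sigma_i=(1+\beta\eps)t_i/t_i(\eps)$. By \eqref{gradient} and the implicit function theorem, there are $C^1$ functions $\eta_i(\eps)$, vanishing at $0$, such that $K_i(\eps)=\sigma_iK_i^{\eta_i}$ has Gaussian radius $\rho_i(\eps)$. They satisfy
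\[
\dot\eta_i=\frac{\dot\rho_i}{\alpha_i}-\Bigl(\beta-\frac{\dot t_i}{t_i}\Bigr)W_i.
\]
By \eqref{parallelsum}, $\sum_it_i(\eps)K_i(\eps)\subset(1+\beta\eps)K_2^{\,t_0\eta_0+t_1\eta_1}$. Now apply \eqref{gradient} to $K_2$.
\end{proof}

\begin{lemma}[Second variation]\label{second}
Let $\rho_2\ge R(K_2)$ satisfy $\rho_2/\alpha_2=\sum_it_i\rho_i/\alpha_i$. Suppose that
\begin{equation}\label{minimality}
R(t_0L_0+t_1L_1)\ge R(K_2)+\eps\rho_2
\end{equation}
for all $\eps>0$ and all convex bodies $L_i$ with $R(L_i)\ge(1+\eps)\rho_i$. Then
\begin{equation}\label{secondineq}
t_0E_0+t_1E_1\ge E_2,
\qquad\text{where}\quad
E_j=\frac{\rho_j^2}{\alpha_j^2}\bigl(W_j-\alpha_j\psi(\rho_j)\bigr),\quad j=0,1,2,
\end{equation}
and the inequality is strict if $R(K_2)<\rho_2$. If $K_1$ is a centered ball, it suffices to assume \eqref{minimality} for centered balls $L_1$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{deform} with $c_i=\rho_i/\alpha_i$ and any $d_i>E_i/2$, $i=0,1$. Then $R(L_i)\ge(1+\eps)\rho_i$ for small $\eps$, and hence $R(L_2)\ge R(K_2)+\eps\rho_2$. Since $\alpha_2c_2=\rho_2$, the coefficient of $\eps^2$ in the expansion of $R(L_2)$ is non-negative. Letting $d_i\downarrow E_i/2$ gives
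\[
t_0E_0+t_1E_1\ge c_2^2\bigl(W_2-\alpha_2\psi(R(K_2))\bigr).
\]
The conclusion follows because $\psi$ is strictly increasing.
\end{proof}

At an extremal configuration, the numbers $W_j$ and $1/\alpha_j$ will be the value and the slope at $\rho_j$ of a single function
\begin{equation}\label{omega}
\omega(\rho)=a\rho-\frac b\rho.
\end{equation}
We record what this implies. Suppose that $W_j=\omega(\rho_j)$ and $1/\alpha_j=\omega'(\rho_j)$, and let $s=\rho_j^2$. Then
\begin{equation}\label{ab}
2a=\frac1{\alpha_j}+\frac{W_j}{\rho_j},\qquad
\frac{2b}{\rho_j}=\frac{\rho_j}{\alpha_j}-W_j.
\end{equation}
Substituting $\rho_jW_j=as-b$, $s/\alpha_j=as+b$ and $\rho_j\psi(\rho_j)=s-(n-1)$, we find
\begin{equation}\label{Q}
\rho_jE_j=Q(\rho_j^2),\qquad
Q(s)=(as+b)\Bigl(n-1-(1-a^2)s-\frac{b^2}{s}\Bigr).
\end{equation}
The second derivative of this function is
\begin{equation}\label{Qsecond}
Q''(s)=-2a(1-a^2)-\frac{2b^3}{s^3}.
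\end{equation}

\subsection{Adding a ball}

We first prove a limiting case of Theorem~\ref{main}, which corresponds to $\rho_1=\infty$. It will provide both compactness and the bound $a\le1$.

\begin{proposition}\label{addball}
Let $K_0\in\CC$ and $r\ge\rho_0=R(K_0)$. Then
\begin{equation}\label{addballineq}
R\Bigl(\frac{\rho_0}{r}K_0+\Bigl(r-\frac{\rho_0^2}{r}\Bigr)B\Bigr)\ge r.
\end{equation}
Consequently, every $K\in\CC$ satisfies
\begin{equation}\label{isoper}
\frac1{\alpha(K)}+\frac{W(K)}{R(K)}\le2.
\end{equation}
\end{proposition}

\begin{proof}
Write $t_0=\rho_0/r$, $t_1=r-\rho_0^2/r$, $K_1=B$ and $K_2=t_0K_0+t_1B$. Let $\delta$ be the supremum of $r-R(K_2)$ over all pairs $(K_0,r)$, and suppose that $\delta>0$. The bound $r-R(K_2)\le\delta$ also holds when $R(K_0)\ge\rho_0$, since $K_0$ then contains a member of $\CC$ of Gaussian radius $\rho_0$.

By \eqref{support},
\[
h_{K_2}\ge r-\frac{\rho_0(\rho_0-v(\rho_0))}{r}.
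\]
Together with \eqref{vbound}, this gives $r-R(K_2)\le\min\{r,\,C\log(2+r^2)/r\}$. So $\delta<\infty$, and along a maximizing sequence $r$ stays in a compact subset of $(0,\infty)$. Also $\rho_0$ stays away from $0$, because $\rho(\rho-v(\rho))\to0$ as $\rho\to0$. Pass to a subsequence along which $r$, $\rho_0$, $K_0$ and $K_2$ converge. The limit of $K_2$ contains the combination formed from the limits of $K_0$ and $r$. Hence $\delta$ is attained. At a maximizer $\rho_0<r$, since otherwise $K_2=K_0$.

Fix a maximizer. Choose $b$ so that $\omega(\rho)=\rho-b/\rho$ satisfies $\omega(\rho_0)=W_0$. We have $W_1=\alpha_1=\rho_1=1$. The relation $t_0\omega(\rho_0)+t_1=\omega(r)$ is an identity in $(\rho_0,r)$. If these two parameters move with arbitrary velocities $\dot\rho_0,\dot r$, it gives
\[
\sum_i\dot t_iW_i=\omega'(r)\dot r-t_0\omega'(\rho_0)\dot\rho_0.
\]
Apply Lemma~\ref{first} with $\rho_1(\eps)=1$. Since $\eps$ may have either sign, maximality implies $\dot r=\alpha_2\Lambda$, that is,
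\[
\Bigl(\frac1{\alpha_2}-\omega'(r)\Bigr)\dot r
=t_0\Bigl(\frac1{\alpha_0}-\omega'(\rho_0)\Bigr)\dot\rho_0+\beta\bigl(W_2-\omega(r)\bigr).
\]
As $\dot r$, $\dot\rho_0$ and $\beta$ are arbitrary,
\[
\frac1{\alpha_0}=\omega'(\rho_0),\qquad\frac1{\alpha_2}=\omega'(r),\qquad W_2=\omega(r).
\]
By \eqref{ab} with $j=0$ and Lemma~\ref{dilation}, $b\ge0$.

We check the hypotheses of Lemma~\ref{second} with $\rho_2=r$. First, $t_0\rho_0/\alpha_0+t_1=r+b/r=r/\alpha_2$. Next, multiplying $(\rho_0,r)$ by $1+\eps$ keeps $t_0$ fixed and multiplies $t_1$ by $1+\eps$. Thus maximality gives \eqref{minimality} whenever $L_1$ is a centered ball. Since $E_1=n-1$, multiplying \eqref{secondineq} by $r$ and using \eqref{Q} yields
\[
Q(\rho_0^2)+(n-1)(r^2-\rho_0^2)>Q(r^2).
\]
But here $a=1$, so $Q(s)-(n-1)s=\mathrm{const}-b^3/s$ is non-decreasing. This contradiction proves \eqref{addballineq}.

The set in \eqref{addballineq} is $\sigma K_0^\eta$ with $\sigma=\rho_0/r$ and $\eta=(r^2-\rho_0^2)/\rho_0$, and equality holds at $r=\rho_0$. Differentiating there by means of \eqref{gradient} gives $\alpha_0(2-W_0/\rho_0)\ge1$, which is \eqref{isoper}.
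\end{proof}

\subsection{Existence of a maximizer}

A \emph{configuration} consists of sets $K_0,K_1\in\CC$ and weights $\lambda_0,\lambda_1>0$ with $\lambda_0+\lambda_1=1$. We associate with it
\begin{equation}\label{config}
\rho_i=R(K_i),\qquad r^2=\sum_i\lambda_i\rho_i^2,\qquad
t_i=\frac{\lambda_i\rho_i}{r},\qquad K_2=\overline{t_0K_0+t_1K_1},
\end{equation}
and we label the sets so that $\rho_0\le\rho_1$. Then $\sum_it_i\rho_i=r$ and $\sum_it_i/\rho_i=1/r$. Equivalently,
\begin{equation}\label{interp}
\sum_it_i\omega(\rho_i)=\omega(r)\qquad\text{for every }\omega\text{ of the form \eqref{omega}}.
\end{equation}
Let $\delta$ now denote the supremum of $r-R(K_2)$ over all configurations. Centered balls show that $\delta\ge0$, and our aim is to prove that $\delta=0$. By passing to subsets, we see that
\begin{equation}\label{deltabound}
R(t_0L_0+t_1L_1)\ge r-\delta\qquad\text{whenever }L_i\in\CC\text{ and }R(L_i)\ge\rho_i.
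\end{equation}

\begin{lemma}[Compactness]\label{exist}
If $\delta>0$, then $\delta$ is attained by a configuration with $\rho_0<\rho_1$.
\end{lemma}

\begin{proof}
By \eqref{support}, \eqref{vbound} and Jensen's inequality,
\begin{equation}\label{hK2}
h_{K_2}\ge\sum_it_iv(\rho_i)
=r-\frac1r\sum_i\lambda_i\rho_i(\rho_i-v(\rho_i))
\ge r-\frac{C\log(2+r^2)}{r}.
\end{equation}
As before, $\delta<\infty$ and $r$ stays in a compact subset of $(0,\infty)$ along a maximizing sequence. We may assume that $r,\lambda_i,\rho_0$ converge, and that $\rho_1$ converges in $(0,\infty]$. Whenever $\rho_i$ has a limit in $(0,\infty)$, we may also assume that $K_i$ converges in $\CC$. By \eqref{hK2}, the sets $K_2$ meet a fixed ball, so we may assume that they converge to a set $M$. Denoting limits by the same letters, we have $R(M)=r-\delta<r$.

Suppose that $\rho_1\to\infty$. Then $\lambda_1\to0$ and $v(\rho_1)/\rho_1\to1$, so
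\[
t_0\to\frac{\rho_0}{r},\qquad t_1v(\rho_1)\to r-\frac{\rho_0^2}{r}.
\]
If $\rho_0\to0$, then $t_0v(\rho_0)\to0$, and \eqref{hK2} gives $M\supset rB$. Otherwise, since $K_1\supset v(\rho_1)B$, the set $M$ contains the set in \eqref{addballineq}. In both cases $R(M)\ge r$, a contradiction. Thus $\rho_1$ has a finite limit.

Suppose that $\lambda_0\rho_0\to0$. Then $\dist(0,t_0K_0)\le t_0|v(\rho_0)|\to0$ and $t_1\to r/\rho_1\le1$. Hence $M\supset(r/\rho_1)K_1$, and Lemma~\ref{dilation} again gives $R(M)\ge r$.

Therefore $\lambda_0$ and $\rho_0$ have positive limits, and $M\supset t_0K_0+t_1K_1$. The limit of $\lambda_1$ is positive, since otherwise $M\supset K_0$ and $r=\rho_0$. So the limit is a configuration that attains $\delta$. If $\rho_0=\rho_1$, then $t_i=\lambda_i$, and log-concavity gives $R(M)\ge r$. Hence $\rho_0<\rho_1$.
\end{proof}

\subsection{Maximizers consist of centered balls}

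\begin{proposition}\label{balls}
If a configuration with $\rho_0<\rho_1$ attains $\delta$, then $\delta=0$ and $K_0,K_1$ are centered balls.
\end{proposition}

\begin{proof}
Put $\rho_2=r$. Since $0<R(K_2)=r-\delta\le r$, we have $K_2\in\CC$.

\medskip\noindent
\textbf{Step 1. The first-order conditions.}
Choose $\omega$ of the form \eqref{omega} with $\omega(\rho_i)=W_i$ for $i=0,1$. In the open region $0<\rho_0<r<\rho_1$, the three radii are independent parameters, and they determine $\lambda_i$ and $t_i$ smoothly. Move them with arbitrary velocities. Differentiating \eqref{interp} gives
\[
\sum_i\dot t_iW_i=\omega'(r)\dot r-\sum_it_i\omega'(\rho_i)\dot\rho_i.
\]
By Lemma~\ref{first} and maximality, $\dot r=\alpha_2\Lambda$, that is,
\[
\Bigl(\frac1{\alpha_2}-\omega'(r)\Bigr)\dot r
=\sum_it_i\Bigl(\frac1{\alpha_i}-\omega'(\rho_i)\Bigr)\dot\rho_i+\beta\bigl(W_2-\omega(r)\bigr).
\]
Consequently,
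\begin{equation}\label{EL}
W_j=\omega(\rho_j),\qquad\frac1{\alpha_j}=\omega'(\rho_j),\qquad j=0,1,2.
\end{equation}
Use \eqref{ab} with $j=0$. Lemma~\ref{dilation} gives $b\ge0$, and \eqref{isoper} gives $a\le1$.

\medskip\noindent
\textbf{Step 2. The coefficient $a$ is positive.}
Suppose that $a\le0$. Since $\omega'(\rho_0)>0$, we have $b>0$, and therefore $W_0,W_1<0$. By \eqref{gradient}, $R(\sigma K_i)>\rho_i$ for $\sigma<1$ close to $1$.

Define $q_0,q_1>0$ by $q_0+q_1=1$ and $\sum_iq_i\log\rho_i=\log r$. By the strict convexity of $\sinh$ on $[0,\infty)$,
\[
t_0=\frac{\sinh\log(\rho_1/r)}{\sinh\log(\rho_1/\rho_0)}<q_0,
\qquad
t_1=\frac{\sinh\log(r/\rho_0)}{\sinh\log(\rho_1/\rho_0)}<q_1.
\]
Let $M_\xi=\sum_i(t_i+\xi(q_i-t_i))K_i$. For small $\xi<0$, we can write $M_\xi=\sum_it_i(\sigma_iK_i)$ with $\sigma_i<1$ close to $1$. Thus \eqref{deltabound} gives $R(M_\xi)\ge R(M_0)$. On the other hand, by \eqref{ehrhard} and Lemma~\ref{vlemma},
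\[
\Phi^{-1}(\gamma(M_1))\ge\sum_iq_iv(\rho_i)>v(r),
\]
so $R(M_1)>r\ge R(M_0)$. Since $M_0$ is a proper Minkowski average of $M_\xi$ and $M_1$, this contradicts log-concavity.

\medskip\noindent
\textbf{Step 3. The second-order condition.}
The function $\rho\,\omega'(\rho)$ is also of the form \eqref{omega}. Hence \eqref{interp} and \eqref{EL} give $r/\alpha_2=\sum_it_i\rho_i/\alpha_i$. Multiplying $\rho_0,\rho_1,r$ by $1+\eps$ does not change $t_0$ and $t_1$, so \eqref{deltabound} gives \eqref{minimality}. Thus Lemma~\ref{second} applies. Multiplying \eqref{secondineq} by $r$ and using \eqref{Q}, we obtain
\begin{equation}\label{final}
\lambda_0Q(\rho_0^2)+\lambda_1Q(\rho_1^2)\ge Q(\lambda_0\rho_0^2+\lambda_1\rho_1^2),
\end{equation}
with strict inequality if $\delta>0$.

Since $0<a\le1$ and $b\ge0$, formula \eqref{Qsecond} shows that $Q$ is concave, and strictly concave if $b>0$. So \eqref{final} forces $\delta=0$ and $b=0$. By \eqref{ab}, $\alpha_iW_i=\rho_i$ for $i=0,1$. By Lemma~\ref{dilation}, both sets are centered balls.
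\end{proof}

\subsection{Proof of (\ref{mainineq})}\label{sec:proofmain}

Lemma~\ref{exist} and Proposition~\ref{balls} show that $\delta=0$.

Suppose first that \eqref{cond} is an equality. Put $r=\sum_it_i\rho_i$ and $\lambda_i=t_ir/\rho_i$. Then $\sum_i\lambda_i=1$ and $\sum_i\lambda_i\rho_i^2=r^2$, so the data form a configuration. Hence $R(t_0K_0+t_1K_1)\ge r$.

In general, let $\sigma^2\le1$ be the left-hand side of \eqref{cond}, with $\sigma>0$, and put $M=\sum_i(t_i/\sigma)K_i$. By Lemma~\ref{dilation} and the case just proved,
\begin{equation}\label{rescale}
R(t_0K_0+t_1K_1)=R(\sigma M)\ge\sigma R(M)\ge t_0\rho_0+t_1\rho_1.
\end{equation}
This proves \eqref{mainineq}.\qed

\section{Equality characterization and sharpness}\label{sec:eq}

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{main}]
Both listed cases give equality. Conversely, assume equality in \eqref{mainineq}, and suppose first that \eqref{cond} is an equality. If $\rho_0\ne\rho_1$, the configuration of Section~\ref{sec:proofmain} attains $\delta=0$, so the sets are centered balls by Proposition~\ref{balls}. If $\rho_0=\rho_1$, then $t_0+t_1=1$ and equality holds in \eqref{ehrhard}. Half-spaces with the same outer normal and the same measure coincide, so $K_0=K_1$.

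If \eqref{cond} is strict, both inequalities in \eqref{rescale} are equalities. The first shows that $\overline M$ is a centered ball. By the previous paragraph, the second shows that either $K_0,K_1$ are centered balls or $K_0=K_1=M$. In both cases the sets are centered balls.

Finally, put $r=\sum_it_i\rho_i$ and $m=\sum_it_i/\rho_i$, and suppose that $rm>1$. The function $x\mapsto\gamma(x+\rho B)$ is smooth and radial, and its Laplacian at $0$ is $-D(\rho B)=-\rho\Psi'(\rho)$. Hence
\[
R(x+\rho B)=\rho\Bigl(1-\frac{|x|^2}{2n}\Bigr)+O(|x|^4),
\]
locally uniformly in $\rho>0$. Let $K_i$ be the ball with center $x/\rho_i$ and Gaussian radius $\rho_i$. Its Euclidean radius is $\rho_i+|x|^2/(2n\rho_i)+O(|x|^4)$. So $t_0K_0+t_1K_1$ is a ball with center $mx$ and radius $r+m|x|^2/(2n)+O(|x|^4)$, and
\[
R(t_0K_0+t_1K_1)=r+m(1-rm)\frac{|x|^2}{2n}+O(|x|^4)<r
\]
for small $x\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{firey}]
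Let $p\ge2$, $\lambda_0=1-\lambda$, $\lambda_1=\lambda$ and $\rho_i=R(K_i)$. Put
\[
r^p=\sum_i\lambda_i\rho_i^p,\qquad t_i=\lambda_i(\rho_i/r)^{p-1}.
\]
Then $\sum_it_i\rho_i=r$. Since $0\le p-2<p$, Jensen's inequality gives
\[
\sum_i\frac{t_i}{\rho_i}=r^{1-p}\sum_i\lambda_i\rho_i^{p-2}\le\frac1r,
\]
so \eqref{cond} holds. By H\"older's inequality, $\sum_it_ih_{K_i}\le(\sum_i\lambda_ih_{K_i}^p)^{1/p}$. Thus $t_0K_0+t_1K_1\subset M_{p,\lambda}(K_0,K_1)$, and Theorem~\ref{main} gives \eqref{fireyineq} together with its equality cases.

Now let $0<p<2$, and consider the strips $T_w=\{|x_1|\le w\}$. The $L_p$ mean of two such strips is the strip whose value of $w^p$ is the corresponding average. If \eqref{fireyineq} held for all of them, the function
\[
F(u)=R(T_{u^{1/p}})^p-u
\]
would be concave on $(0,\infty)$. It is positive, because $T_w$ has larger measure than $wB$. By \eqref{support} and \eqref{vbound}, $R(T_w)-w=O(w^{-1}\log w)$ as $w\to\infty$. Hence $F(w^p)=O(w^{p-2}\log w)\to0$. This is impossible, since a positive concave function on $(0,\infty)$ is non-decreasing.
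\end{proof}

\begin{proof}[Proof of Corollary~\ref{unique}]
We follow the scheme of \cite[Section 5]{HXZ}, with \eqref{fireyineq} in place of \eqref{ehrhard}. Put $F(u)=\Psi(u^{1/p})$. Then $F'(\rho^p)$ is a positive multiple of $\rho^{n-p}e^{-\rho^2/2}$, which is strictly decreasing where $\rho^2\ge n-p$.

By Theorem~\ref{firey}, the continuous function $u(\lambda)=R(M_{p,\lambda}(K,L))^p$ is concave on $[0,1]$. We use the variational formula \cite[Theorem 3.3]{HXZ}: for continuous $k$ on the sphere, the Gaussian measure of the Wulff shape of $h_K+\eps k$ has derivative $\int k\dd S_K$ at $\eps=0$. By monotonicity, a uniform error $o(\eps)$ in the function does not affect this. It gives
\[
F'(u(0))\,u'(0)=\frac1p\int(h_L^p-h_K^p)\dd S_{p,K}
=\frac1p\int(h_L^p-h_K^p)\dd S_{p,L}=F'(u(1))\,u'(1).
\]
We may assume that $u(0)\le u(1)$. If $u(0)<u(1)$, then $F'(u(0))>F'(u(1))>0$, while $u'(0)>0$ and $u'(0)\ge u'(1)$ by concavity. This contradicts the last display. So $u(0)=u(1)$ and $u'(0)=u'(1)$, and $u$ is constant. The equality cases of Theorem~\ref{firey} give $K=L$.

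If $p<n$, the function $\rho^{n-p}e^{-\rho^2/2}$ takes equal values at pairs of distinct radii arbitrarily close to $\sqrt{n-p}$. The corresponding centered balls have the same measure $S_{p,\cdot}$.
\end{proof}

\section{Lower deviations of squared convex observables}\label{sec:prob}

The passage from concavity to a convex transform, and from there to a mean--variance bound by Chebyshev's association inequality, follows \cite[Section 5]{HTW}. The new ingredient is Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{prob}]
\textbf{Step 1. The representation.}
If $f$ is constant, take $g=0$. Otherwise $f$ is unbounded above, and $A_u=\{f\le\sqrt u\}$ belongs to $\CC$ for every $u>0$. Put $S(u)=R(A_u)^2$, so that $\PP(Y\le u)=\PP(Z\le S(u))$.

Let $u_0,u_1>0$, and form the configuration \eqref{config} from $K_i=A_{u_i}$ and arbitrary weights $\lambda_i$. The Cauchy--Schwarz inequality gives
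\[
t_0+t_1\le1,\qquad\sum_it_i\sqrt{u_i}\le\Bigl(\sum_i\lambda_iu_i\Bigr)^{1/2}.
\]
Since $f$ is convex and $f(0)\le0$, the first inequality implies $f(t_0x_0+t_1x_1)\le t_0f(x_0)+t_1f(x_1)$. The second then yields
\[
t_0A_{u_0}+t_1A_{u_1}\subset A_{\lambda_0u_0+\lambda_1u_1}.
\]
By Theorem~\ref{main}, $S(\sum_i\lambda_iu_i)\ge r^2=\sum_i\lambda_iS(u_i)$. So $S$ is concave. As $S(u)\to\infty$, it is continuous and strictly increasing. Let $g$ be its inverse on $(S(0+),\infty)$, and let $g=0$ on $[0,S(0+)]$. Then $g$ is non-decreasing and convex, and $\PP(g(Z)\le u)=\PP(Y\le u)$ for all $u>0$. This proves \eqref{repr}.

\medskip\noindent
\textbf{Step 2. A moment comparison.}
Let $\zeta>0$, $U=(Z-\zeta)_+$ and $V=k(Z)U$, where $k\ge0$ is non-decreasing on $(\zeta,\infty)$ and $0<\E V^2<\infty$. Let $\E^*$ denote expectation with the weight $U/\E U$. By Chebyshev's association inequality and Jensen's inequality,
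\[
\E^*[k^2U]\ge\E^*[k^2]\,\E^*U\ge(\E^*k)^2\,\E^*U.
\]
This says that $\E V^2/(\E V)^2\ge\E U^2/(\E U)^2$, or equivalently
\begin{equation}\label{moment}
\frac{\E V}{\sqrt{\Var V}}\le\tau_n(\zeta).
\end{equation}
The inequality is strict unless $k$ is constant. Taking $V=(Z-\zeta')_+$ with $\zeta'>\zeta$ shows that $\tau_n$ is strictly decreasing.

\medskip\noindent
\textbf{Step 3. The lower tail.}
We may assume that $Y=g(Z)$. Let $y=\E Y-\tau_n(z)\sqrt{\Var Y}$, and suppose that $\PP(Y\le y)>0$. Since $y<\E Y$, there is $\zeta\in(0,\infty)$ with $\{g\le y\}=[0,\zeta]$ and $g(\zeta)=y$. By convexity of $g$, the variable $V=(Y-y)_+$ has the form required in Step~2. Also $\E V\ge\E Y-y$ and $\Var V\le\Var Y$. Therefore \eqref{moment} gives
\[
\tau_n(z)=\frac{\E Y-y}{\sqrt{\Var Y}}\le\tau_n(\zeta).
\]
Hence $\zeta\le z$, and $\PP(Y\le y)=\PP(Z\le\zeta)\le\PP(Z\le z)$.
\end{proof}

We do not claim that \eqref{lowerdev} is attained for each $z$, since a convex function $g$ need not arise from an admissible $f$. The following consequences of \eqref{repr} are attained by the Euclidean norm.

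\begin{corollary}[Extremal properties of the Euclidean norm]
For every norm on $\R^n$, the variable $Y=\|G\|^2$ satisfies
\[
\PP(Y\le\E Y)\ge\PP(Z\le n),\qquad
\frac{\E(Y-\E Y)^3}{(\Var Y)^{3/2}}\ge\sqrt{\frac8n}.
\]
\end{corollary}

\begin{proof}
Jensen's inequality gives $\E Y\ge g(n)$, which proves the first bound. By van Zwet's theorem \cite[Section 2.2]{vZ}, a non-constant, non-decreasing convex transformation does not decrease the standardized third moment. For $Z$ this moment equals $\sqrt{8/n}$.
\end{proof}

\section{Limiting cases and comparison with the dimension-free bound}\label{sec:comparison}

\subsection{The high-dimensional limit}
Let $K_0,K_1\subset\R^k$ be convex bodies, let $\gamma_k$ be the standard Gaussian measure on $\R^k$, and put $v_i=\Phi^{-1}(\gamma_k(K_i))$. By the central limit theorem, the cylinder $K_i\times\R^{n-k}$ has Gaussian radius
\[
\rho_i=\sqrt n+\frac{v_i}{\sqrt2}+o(1),\qquad n\to\infty.
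\]
For fixed weights $\lambda_i$, the quantities in \eqref{config} therefore satisfy $t_i\to\lambda_i$ and $\Psi(r)\to\Phi(\lambda_0v_0+\lambda_1v_1)$. Thus the inequality $\gamma_k(t_0K_0+t_1K_1)\ge\Psi(r)$ of Theorem~\ref{main} tends to \eqref{ehrhard}. This is not an independent proof of \eqref{ehrhard}, which was used in Proposition~\ref{balls}.

\subsection{The small-scale limit}
For a convex body $K\subset\R^n$, we have $R(\eps K)/\eps\to(|K|/|B|)^{1/n}$ as $\eps\to0$, where $|K|$ is the volume. Fix convex bodies $K_0,K_1$ and take $t_0=t_1$ sufficiently small. Then \eqref{cond} holds for $\eps K_0,\eps K_1$ for all small $\eps$. In the limit, \eqref{mainineq} becomes
\[
|K_0+K_1|^{1/n}\ge|K_0|^{1/n}+|K_1|^{1/n}.
\]

\subsection{The two lower-tail curves}
The observables of Theorem~\ref{prob} are convex functions of $G$, so both \eqref{htw} and \eqref{lowerdev} apply to them.

\begin{proposition}[Strict improvement in every dimension]
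Let $z>0$ and $t=\tau_n(z)$. Then $\PP(Z\le z)<\Phi(a_t)$.
\end{proposition}

\begin{proof}
Apply \eqref{htw} to the convex observable $Y=(|G|^2-z)_+$. Its threshold $\E Y-t\sqrt{\Var Y}$ is zero, so $\PP(Z\le z)\le\Phi(a_t)$. The upper tail of $Y$ is not subgaussian. Hence $Y$ is not distributed as an affine function of $(G_1-a_t)_+$, and the inequality is strict.
\end{proof}

\end{document}
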